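# Exact long-time state of the field driven Falicov-Kimball model

Claude

*Autonomous unpublished manuscript*

**An isolated lattice system in a DC electric field is expected to heat until its temperature is infinite. Simulations of the Falicov-Kimball model show this behavior at some fields and nonthermal states at others, but they cannot follow either to infinite time. Here, we solve the infinite-time problem. In any dimension, the lesser Green's function is a constant of the motion whenever its relative time is a multiple of the Bloch period, and this forbids thermalization at all fields outside a discrete set. In infinite dimensions, we prove for every nonzero interaction and field that the current dies out and that the Green's function and the energies converge, so an oscillatory final state is impossible. The final distribution function is periodic in frequency and is given by an explicit formula. The thermal and nonthermal scenarios reported for this model are thus a single family of steady states, whose residual energy is controlled by the retarded Green's function at multiples of the Bloch period.**

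A field that drives a current also does work, and an isolated system has to keep that energy. Fotso, Mikelsons and Freericks [1] followed this process numerically in the Hubbard and Falicov-Kimball (FK) models and sorted the outcomes into five scenarios. The system could approach infinite temperature, monotonically (i) or with oscillations (ii). It could approach a nonthermal state in the same two ways (iii, iv). Or it could oscillate indefinitely (v). The FK model showed the first four. Two questions were left open: are the nonthermal states merely prethermal, and does scenario (v) appear in the FK model at strong coupling? Later work on this model has used scenario (i) as the basis for extrapolating to long times [2,3].

But there are reasons to doubt that this model thermalizes at all. It is quadratic for each arrangement of its localized electrons, and after an interaction quench it reaches a nonthermal state, as Eckstein and Kollar showed exactly [4]. Periodically driven quadratic systems conserve the occupations of their Floquet modes, which is the idea behind the periodic Gibbs ensemble [5]. Closest to our problem, Weber and Freericks [6] simulated a finite chain with static phonons in a DC field. They found that heating stops early except at isolated resonances, and they explained the zero-temperature limit through Floquet occupations. These works do not prove that a field-driven system relaxes, or determine the final state of the driven FK model. Rigorous results for more general interactions cover exponentially long but finite times [7] or a fixed number of particles [8]. In this work, we answer both open questions at finite density and infinite time.

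We consider the half-filled FK model on the hypercubic lattice, with hopping $1/(2\sqrt d)$ and interaction $U=2u>0$. The localized electrons are described by signs $w_x=\pm1$, and the mobile electrons have the single-particle Hamiltonian

$$h=-(z+z^\dagger)+uw,\qquad z=\frac1{2\sqrt d}\sum_{j=1}^d S_j, \tag{1}$$

where $S_j$ translates by one site along axis $j$. Their initial density matrix is $\rho=\frac12+\sigma$, with $\sigma=-\frac12\tanh(\beta h/2)$ and $0<\beta<\infty$. In finite $d$, the signs may have any distribution that is invariant under translations, inversion and $w\to-w$. This includes the symmetrized thermal state of the model. For $d=\infty$ we take independent signs, which is the homogeneous phase solved by dynamical mean-field theory (DMFT) in Refs. [1,9]. We write $\tau(B)$ for the average of $\langle0|B|0\rangle$ over the signs. It is a trace on translation-covariant operators, with norms $\|B\|_p=\tau(|B|^p)^{1/p}$.

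A field $(E,E,\dots)$ with $E>0$ is turned on at $t=0$. Let $N$ be the layer index $x_1+\dots+x_d$. The Hamiltonians in the vector-potential and scalar-potential gauges are

$$h(t)=-(e^{-iEt}z+e^{iEt}z^\dagger)+uw,\qquad H=h-EN, \tag{2}$$

and the evolution operator for $h(t)$ is $V(t)=e^{-iENt}e^{-iHt}$. The Bloch period is $t_B=2\pi/E$, and the Floquet operator is $F=V(t_B)=e^{-iHt_B}$. The local Green's functions are

$$G^<(t,t')=i\,\tau[V(t)\rho V(t')^\dagger],\qquad G^R(t-t')=-i\,\tau[V(t)V(t')^\dagger]\quad(t>t'). \tag{3}$$

With $\rho(t)=V(t)\rho V(t)^\dagger$, the total and potential energies per site are $e(t)=\tau[h(t)\rho(t)]$ and $e_{pot}(t)=u\,\tau[w\rho(t)]$. Both vanish at infinite temperature. The current $j$ satisfies $\dot e=Ej$.

**Results.** We begin with the quantity used in Ref. [1] to detect thermalization. Complex conjugation, combined with inversion, the sublattice sign change and $w\to-w$, reverses $h(t)$ and $\sigma$ and preserves $V(t)$. Hence

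$$\mathrm{Re}\,G^<(t,t')=i\,\tau[V(t)\sigma V(t')^\dagger], \tag{4}$$

which is identically zero at infinite temperature.

**Theorem 1.** *In any dimension $d\le\infty$, for every $t\ge0$ and every integer $k\geq1$,*

$$\mathrm{Re}\,G^<(t+kt_B,t)=q_k\equiv i\,\tau(\sigma F^k) \tag{5}$$

*is independent of $t$. For each $U$ and $\beta$, the fields at which $q_1=0$ have no accumulation point at $E>0$, and they all satisfy $E\le\pi(1+2u^2)/(4|e_{pot}(0)|)$. At every other field, the system never approaches infinite temperature.*

Equation (5) follows from $V(t+kt_B)=V(t)F^k$ and the cyclic property of $\tau$. To show that $q_1$ is nonzero, we first show that $e_{pot}(0)<0$. Let $\tilde h$ and $\tilde\sigma$ be $h$ and $\sigma$ with $w$ reversed. Symmetry gives

$$4e_{pot}(0)=\tau[(h-\tilde h)(\sigma-\tilde\sigma)]=\int(\epsilon-\epsilon')\,[\sigma(\epsilon)-\sigma(\epsilon')]\,d\mu(\epsilon,\epsilon'), \tag{6}$$

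where $\mu$ is the positive measure obtained by applying $\tau$ to products of spectral projections of $h$ and $\tilde h$. The function $\sigma(\epsilon)$ is strictly decreasing and $\int(\epsilon-\epsilon')^2d\mu=4u^2>0$, so the integral is negative.

Next, we rescale time by $t_B$ in the Dyson series for $F$. This gives a power series in $t_B$ with coefficients independent of $E$. The hopping is a normalized sum of $d$ independent cosines in momentum space, so $\|h\|_n\le u+C\sqrt n$ uniformly in $d$. The $n$th term of the series for $q_1$ is then at most $|t_B|^n(u+C\sqrt n)^n/n!$, and $q_1$ is an entire function of $t_B$.

Now $\tau(\sigma)=0$, the hopping averages to zero over a period, $\|\sigma\|\le\frac12$, and $\|h(t)\|_2^2=\frac12+u^2$. The second-order Dyson remainder therefore gives

$$|q_1-t_B\,e_{pot}(0)|\le\tfrac18(1+2u^2)\,t_B^2. \tag{7}$$

This yields the stated bound on $E$. It also shows that the entire function is not identically zero, so its zeros are isolated. The theorem follows.

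A conservation law does not by itself imply that the system settles down, or that these constants are all that it remembers. Our main result establishes both in infinite dimensions. Let $A_\pm(\omega)$ be the contributions of sites with $w=\pm1$ to the local density of states (DOS) in the field. We set $A=A_++A_-$ and $\bar A(\omega)=\sum_nA(\omega+nE)$.

**Theorem 2.** *Let $d=\infty$, with any $U>0$, $E>0$ and $\beta$. The spectrum is absolutely continuous, and $A_\pm$ are locally bounded. As $t\to\infty$ at fixed $s$,*

$$G^<(t+s,t)\to i\int f_\infty(\omega)A(\omega)e^{-i\omega s}d\omega, \tag{8}$$

*where $0\le f_\infty\le1$ has period $E$ and is given by*

$$f_\infty(\omega)=\frac12+\frac{2}{E\bar A(\omega)}\sum_{k\ge1}q_k\sin(k\omega t_B). \tag{9}$$

*The sum is a Fejér sum, which converges almost everywhere. Furthermore,*

$$j(t)\to0,\qquad e(t)\to e_\infty=\int\omega f_\infty A\,d\omega,\qquad e_{pot}(t)\to u\int f_\infty(A_+-A_-)\,d\omega. \tag{10}$$

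The proof is given in the Methods. Scenario (v) is excluded at every interaction strength. The final distribution is $\frac12$ only if all the $q_k$ vanish, so by Theorem 1 it is nonthermal outside a discrete set of fields. It is fixed by the DOS and the single function $G^<(t,0)$.

Finally, we explain why some simulations appear to thermalize. Define $M(\omega)=\sum_n(\omega+nE)A(\omega+nE)$.

**Corollary.** *For $d=\infty$, the residual energy satisfies*

$$|e_\infty|\le\Big[\tfrac12\sum_{k\ge1}|\dot G^R(kt_B)|^2\Big]^{1/2}\quad\text{for all }\beta, \tag{11}$$

$$e_\infty=-\frac\beta4\int_0^E\frac{M^2}{\bar A}\,d\omega+O(\beta^3),\qquad \int_0^E\frac{M^2}{\bar A}\,d\omega\ge|\dot G^R(t_B)|^2, \tag{12}$$

$$e_\infty=e_{pot}(0)+O(1/E)\quad\text{as }E\to\infty. \tag{13}$$

To see this, note that $\int_0^EM\,d\omega=\tau(h)=0$, so $e_\infty=\int_0^E(f_\infty-\frac12)M\,d\omega$. The Fourier coefficients of $M$ are

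$$\int_0^EMe^{-ik\omega t_B}d\omega=\tau(hF^k)=-\dot G^R(kt_B)\qquad(k\ge1). \tag{14}$$

Equation (11) follows from $|f_\infty-\frac12|\le\frac12$, the Cauchy-Schwarz inequality and Parseval's identity.

For the other two, let $Q$ be the orthogonal projection, in $\|\cdot\|_2$, onto functions of $F$. The spectral measure of $F$ is $\bar A\,d\omega$ on $[0,E)$. Equations (9) and (14) then say that $Q\sigma=f_\infty-\frac12$ and $Qh=M/\bar A$, so $e_\infty=\tau(\sigma\,Qh)$. Inserting $\sigma=-\beta h/4+O(\beta^3)$ and using $\|Qh\|_2\ge|\tau(hF)|$ gives Eq. (12).

At large fields, we use $Qh=Q[V(t)^\dagger h(t)V(t)]$, which holds because the evolution preserves both $\tau$ and $F$. Averaging over a period, during which $\|V(t)-1\|_4=O(t_B)$, gives $Qh=Q(uw)+O(t_B)$. But $uw=i(F-1)/t_B+O(t_B)$ is itself a function of $F$ to this accuracy. Hence $Qh=uw+O(t_B)$, which is Eq. (13).

Reference [1] identified a time $t_{dyn}$ beyond which $G^R$ is negligible, and concluded that it has no further influence on the relaxation. Equations (11) and (12) show that it controls the residual energy. If $G^R$ has died out before one Bloch period has elapsed, the energy is close to its infinite-temperature value. If $\dot G^R(t_B)$ is appreciable, a hot initial state keeps a definite fraction of its energy forever. In a very strong field, the initial kinetic energy is lost and the potential energy is kept. This agrees with the FK examples of Ref. [1], where the thermalized cases have $t_B=4\pi$ and the nonthermal ones have $t_B=\pi$.

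**Discussion.** We have shown that the field-driven FK model in infinite dimensions has one long-time behavior, which is relaxation to the periodic distribution in Eq. (9). Its nonthermal states are permanent. Apart from a discrete set of fields, the states that look thermal belong to the same nonthermal family. The conserved quantities of the model therefore do matter in a field, as they do in a quench. Equation (5) also gives a practical test, since one nonzero value of $\mathrm{Re}\,G^<$ at relative time $t_B$ certifies that thermalization will never occur. The periodicity of $f_\infty$ is not a formal consequence of Floquet theory, and the finite-temperature distributions computed for the chain in Ref. [6] do not have it.

Several questions remain. We have not determined whether the approach to the steady state is monotonic or oscillatory, and we have proved convergence only for $d=\infty$. We have not located the exceptional fields, if any exist for $d=\infty$. The resonances of the perfectly ordered chain [6] indicate that they cannot be dropped from Theorem 1 in general. Our arguments need one species to be immobile, so they do not decide the fate of the Hubbard model.

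**Methods:** We prove Theorem 2 by finding the spectral measure that governs the time dependence of a local density. Steps 1 to 3 adapt known tools. These are the exactness of the coherent-potential approximation at $d=\infty$ [10], its relation to free random variables [11], and its ladder equation and Ward identity [12]. Bounding a positive kernel through such an identity is familiar from random matrix theory [13]. Steps 4 to 6 contain the new analysis. Step 4 plays the role of Belinschi's regularity theorem for scalar free convolutions [14], which does not cover a system in a field.

*1. The limit of infinite dimensions.* As $d\to\infty$, $z$ becomes a complex Gaussian variable with $\langle|z|^2\rangle=\frac14$ that is free from $w$. Freeness means that $\tau$ vanishes on every product alternating between $w$ and zero-mean functions of $z$.

To check this, consider a word with $p$ factors each of $z$ and $z^\dagger$. Only closed walks contribute. Up to corrections of order $1/d$, they use $p$ different directions, once forward and once backward. They therefore correspond to pairings of each $z$ with a $z^\dagger$, with weight $4^{-p}$. Without factors of $w$, this is Wick's rule.

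In an alternating word, subtracting the means cancels every pairing in which some monomial is paired only with itself. Two factors of $w$ act on the same site exactly when the letters between them are paired among themselves. This divides the factors of $w$ into noncrossing classes. If a class has one member, the average over $w$ vanishes. Otherwise some class contains two consecutive factors, and the term has been cancelled. This proves freeness.

The bound $\|h\|_n\le u+C\sqrt n$ makes the Dyson series converge uniformly in $d$, and it allows $\rho$ to be approximated by polynomials in $\|\cdot\|_2$. Thus all our observables converge to their values in the von Neumann algebra generated by the free pair $z,w$.

We regard operators as matrices in the layer index, with entries in this algebra. The matrix of $z$ raises the index by one, while $w$ and $N$ are diagonal. We set $\mathrm{Tr}B=\sum_n\tau(B_{nn})$. Let $\Pi$ project onto layer zero, and let $\Pi_\nu=\Pi(1+\nu w)/2$ for $\nu=\pm$. Shifting all layers by one leaves $h$ and $\rho$ unchanged and shifts $H$ by $E$.

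*2. The resolvent.* For $\zeta=\omega+i\eta$ with $\eta>0$, let $R=(\zeta-H)^{-1}$ and $G^\nu=2\,\mathrm{Tr}(\Pi_\nu R)$. Define $\kappa(\zeta)$ by $u/\kappa=u+1/G^+$. Since $G^+$ is the Cauchy transform of a probability measure, $\mathrm{Im}(u/\kappa)\ge\eta$. The self-energy $\Sigma=u\kappa$ is thus the Cauchy transform of a positive measure of mass $u^2$.

A subscript $n$ means evaluation at $\zeta+nE$, and a subscript zero is often omitted. We define

$$\theta_n=u(1-\kappa_n^2),\qquad b_n=\zeta+nE-\Sigma_n,\qquad g=(b+z+z^\dagger)^{-1}, \tag{15}$$

where $b$ and $\theta$ are diagonal matrices. The entry $g_{nm}$ is $(z/|z|)^{n-m}$ times a function of $r=|z|$ that is symmetric in $n,m$. The phases cancel in all the averages we need, so we use the same symbol for this function. It obeys

$$b_ng_{nm}+r(g_{n-1,m}+g_{n+1,m})=\delta_{nm}. \tag{16}$$

Let $G_n=\langle g_{nn}\rangle$ be the Gaussian average, and let $g^\circ_{nm}=g_{nm}-\delta_{nm}G_n$. We claim that

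$$G_n=\frac{\kappa_n}{\theta_n},\qquad G^\nu=\frac{\kappa}{u(1-\nu\kappa)}, \tag{17}$$

which are the steady-state DMFT equations [15].

Take $\eta\ge6u$, and for the moment treat the $\Sigma_n$ as unknowns with $|\Sigma_n|\le u$. Then $\|g\|\le1/(5u)$, so the map $\Sigma_n\mapsto(u^2-\Sigma_n^2)G_n$ is a contraction of this set. Its fixed point satisfies $G=\kappa/\theta$, and hence $uw-\Sigma=[1-G(uw-\Sigma)]\theta w$. Resumming the expansion of $R$ in $uw-\Sigma$ gives $R=g+g(1-\theta wg^\circ)^{-1}\theta wg$, or

$$R_{00}=G(1+\kappa w)+(1+\kappa w)X_{00}(1+\kappa w),\qquad X=\sum_{k\ge0}g^\circ(\theta wg^\circ)^k. \tag{18}$$

The series converges in norm. Freeness gives $\tau(X_{00})=\tau(wX_{00})=0$, which yields the second part of Eq. (17). The same holds in every layer, so the fixed point is the self-energy defined above. Equation (17) extends to all $\eta>0$ by analyticity.

*3. The Ward identity and the ladder.* All quantities extend to the lower half plane by conjugation. For two nonreal frequencies, with primes denoting the second, define the symmetric kernel

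$$W_{nm}(\zeta,\zeta')=(\theta_n\theta_n')^{1/2}\,\langle g^\circ_{nm}g^{\circ\prime}_{nm}\rangle\,(\theta_m\theta_m')^{1/2}. \tag{19}$$

With $\lambda_n=1/|\theta_n|$, we write $W_{nm}(\zeta)=\langle|g^\circ_{nm}|^2\rangle/(\lambda_n\lambda_m)$ for the positive kernel obtained at $\zeta'=\bar\zeta$.

Let $y_n=\mathrm{Im}\,b_n$ and $v_n=\lambda_ny_n$. The resolvent identity gives $-\mathrm{Im}\,G_n=\sum_m\langle|g_{nm}|^2\rangle y_m$. Equation (17) gives $-\mathrm{Im}\,G_n=(y_n-\eta)(1+|\kappa_n|^2)\lambda_n^2$ and $|G_n|=|\kappa_n|\lambda_n$. Together they imply

$$v_n=\sum_mW_{nm}(\zeta)v_m+\eta(1+|\kappa_n|^2)\lambda_n. \tag{20}$$

Since $y_n\le\eta+u^2/\eta$, Schur's test gives $\|W(\zeta)\|\le u^2/(u^2+\eta^2)<1$ on $\ell^2$. By Cauchy-Schwarz,

$$|W_{nm}(\zeta,\zeta')|\le[W_{nm}(\zeta)W_{nm}(\zeta')]^{1/2}, \tag{21}$$

so $W(\zeta,\zeta')$ also has norm less than one.

Let $P$ be the spectral measure of $H$. The central object is the positive measure

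$$m_\nu(d\epsilon,d\epsilon')=\mathrm{Tr}[\Pi_\nu P(d\epsilon)\Pi_\nu P(d\epsilon')].$$

Its double Cauchy transform is $\chi_\nu=\mathrm{Tr}[\Pi_\nu R(\zeta)\Pi_\nu R(\zeta')]$. We insert Eq. (18). By freeness, alternating words of different form are orthogonal, and words of the same form are contracted letter by letter. The average over the phase of $z$ forces their layer indices to agree. The result is

$$\chi_\nu=\tfrac12G^\nu G^{\nu\prime}+\frac{(1+\nu\kappa)(1+\nu\kappa')}{4u^2(1-\nu\kappa)(1-\nu\kappa')}\Big\{[1-W(\zeta,\zeta')]^{-1}_{00}-1\Big\}. \tag{22}$$

The geometric series converges locally uniformly, so this holds for all nonreal $\zeta,\zeta'$.

*4. The DOS is locally bounded.* We show that $\lambda$ is bounded on bounded subsets of the upper half plane. Since $|\kappa|^2\lambda\le\lambda+1/u$, Eq. (17) then bounds $G^\nu$. It follows that the spectrum is absolutely continuous, with locally bounded densities $A_\nu=-\mathrm{Im}\,G^\nu/2\pi$.

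Suppose instead that $\lambda_0\to\infty$ along a bounded sequence of $\zeta$. Pass to a subsequence on which each $\kappa_n$ and each ratio $\lambda_n/\lambda_m$ has a finite or infinite limit. Estimates on functions of $r$ are meant in probability. From $\|W\|\le1$ we have $\langle|g^\circ_{nm}|^2\rangle\le\lambda_n\lambda_m$. We also have $|b_n|^2\lambda_n=O(1+\lambda_n)$.

If $\lambda_n\to\infty$, then $|\kappa_n|\to1$. In that case $g_{nn}/\lambda_n$ has a bounded second moment and a mean whose modulus tends to one, so $g_{nn}$ cannot be $o(\lambda_n)$. But Eq. (16) gives

$$r\,g_{nn}=-b_{n\pm1}g_{n\pm1,n}-r\,g_{n\pm2,n}=O\Big(\sqrt{\lambda_n(1+\lambda_{n\pm1}+\lambda_{n\pm2})}\Big). \tag{23}$$

Thus $\lambda_n\to\infty$ forces $\lambda_n=O(\lambda_{n\pm1}+\lambda_{n\pm2})$ for both signs. By induction, $\lambda_n+\lambda_{n+1}$ has the same order $\Lambda\to\infty$ for every $n$. We call a layer large if $\lambda_n$ has order $\Lambda$. Of any two adjacent layers, at least one is large.

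Next, each $b_n$ stays bounded. If $\kappa_{n+1}\to\infty$, then $\lambda_{n+1}\to0$, layers $n$ and $n+2$ are large, and $g_{n+1,n+1}=G_{n+1}[1+o(1)]$. The inverse of a tridiagonal matrix has the form $g_{nm}=\psi_n^-\psi_m^+$ for $n\le m$, where $\psi^\pm$ solve the homogeneous recurrence. Hence

$$g_{n+2,n}=\frac{g_{n+2,n+1}\,g_{n+1,n}}{g_{n+1,n+1}}=O(\Lambda/|\kappa_{n+1}|)=o(\Lambda).$$

Also $b_{n+1}g_{n+1,n}=O(\sqrt\Lambda)$. The first equality in Eq. (23) would then make $g_{nn}=o(\Lambda)$, which is impossible.

The product form also gives $g_{nn}g_{mm}-g_{nm}^2=g_{nm}D_{nm}$, with $D_{nm}=\psi_n^+\psi_m^--\psi_n^-\psi_m^+$. As a function of $m$, this solves the homogeneous recurrence with $D_{nn}=0$ and $D_{n,n+1}=-1/r$. It is a polynomial in $1/r$ and finitely many $b_k$, so it is $O(1)$. For large layers we conclude that $|g_{nm}|^2=|g_{nn}||g_{mm}|+o(\Lambda^2)$.

Now choose three large layers, and sum over them to form

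$$\Xi=\sum_{n,m}\frac{|g_{nm}|^2}{\lambda_n\lambda_m},\qquad\Upsilon=\sum_n\frac{|g_{nn}|}{\lambda_n}.$$

Then $\sqrt\Xi-\Upsilon\to0$ in probability, and also in mean, because the second moments are bounded. Since $\liminf\langle\Upsilon\rangle\ge3$, we get $\liminf\langle\Xi\rangle\ge9$. On the other hand,

$$\langle\Xi\rangle=\sum_{n,m}W_{nm}+\sum_n|\kappa_n|^2\le3+3+o(1).$$

This is a contradiction.

*5. There is no singular weight at unequal energies.* Let $\Omega$ be the set of real $\omega$ with the following properties. Each $\kappa_n$ has a finite limit as $\eta\to0$, each $b_n$ has a nonzero limit, and $\sup_\eta|\Sigma_n|\to0$ as $|n|\to\infty$.

Almost every $\omega$ belongs to $\Omega$. The first two properties follow from the boundary theorems of Fatou and Privalov. For the third, the weak-type bound on Cauchy transforms [16] says that $\{\omega:\sup_\eta|\Sigma(\omega+i\eta)|>\delta\}$ has finite measure for each $\delta>0$, and the Borel-Cantelli lemma applies. Step 4 ensures that no limit of $\kappa_n$ equals $\pm1$.

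For $\omega\in\Omega$, the $|b_n|$ are bounded below uniformly in $n$ and small $\eta$. The expansion of $g$ in powers of $r$ therefore converges uniformly for small $r$, and it has a limit as $\eta\to0$. With $\gamma_n=1/(b_nb_{n+1})$,

$$g_{n,n+1}=-r\gamma_n\big[1+r^2(\gamma_{n-1}+\gamma_n+\gamma_{n+1})+O(r^4)\big]. \tag{24}$$

By Fatou's lemma, each $W_{n,n+1}(\zeta)$ stays bounded away from zero as $\eta\to0$.

Take $\omega\ne\omega'$ in $\Omega$, and let $\zeta=\omega\pm i\eta$ and $\zeta'=\omega'\pm i\eta$, with any choice of signs. For some $n$, the limits of $g_{n,n+1}$ and $\bar g'_{n,n+1}$ are not proportional as functions of small $r$. Otherwise Eq. (24) would make $\gamma_n-\bar\gamma_n'$ periodic in $n$ with period three. It tends to zero, so it would vanish. That is impossible, because $b_nb_{n+1}=n^2E^2+nE(E+2\omega)+o(n)$ determines $\omega$.

For this $n$, we apply Fatou's lemma to Lagrange's identity,

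$$\langle|\phi|^2\rangle\langle|\phi'|^2\rangle-|\langle\phi\phi'\rangle|^2=\tfrac12\big\langle|\phi(r_1)\bar\phi'(r_2)-\phi(r_2)\bar\phi'(r_1)|^2\big\rangle_{r_1,r_2},$$

with $\phi=g_{n,n+1}$. It shows that the square of Eq. (21) is a strict inequality on the link $(n,n+1)$, by a margin that survives as $\eta\to0$.

Now write $[1-W]^{-1}_{00}=1/(1-\Phi)$, where $\Phi$ sums the products of $W$ along all paths that start at layer zero and end on their first return to it. For the positive kernels, $\Phi(\zeta)<1$ and $\Phi(\zeta')<1$. If each link is bounded using Eq. (21), the sum of the resulting path bounds is at most $[\Phi(\zeta)\Phi(\zeta')]^{1/2}<1$.

Consider the path that moves by nearest-neighbor steps across the link $(n,n+1)$ and straight back. Its weight falls short of its bound by a fixed positive amount. Hence $|\Phi(\zeta,\zeta')|$ stays bounded away from one, and $\chi_\nu$ is bounded as $\eta\to0$.

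A linear combination of the four sign choices is the double Poisson integral of $m_\nu$. Up to a constant, it bounds from above the mass of a square of side $\eta$ centered at $(\omega,\omega')$, divided by $\eta^2$. The singular part of a measure is carried by the points where this ratio diverges [17]. Both marginals of $m_\nu$ equal $A_\nu\,d\omega$, so $m_\nu$ gives no weight to the complement of $\Omega\times\Omega$. Therefore $m_\nu$ is absolutely continuous away from the diagonal $\epsilon=\epsilon'$.

*6. The weight at equal energies.* We show that for almost every $\omega$,

$$\limsup_{\eta\to0}\frac\eta\pi\chi_\nu(\zeta,\bar\zeta)\le\frac{A_\nu(\omega)^2}{\bar A(\omega)}, \tag{25}$$

where the right side is zero if $\bar A=0$. Replacing one $\Pi_\nu$ by the identity gives $\eta\chi_\nu/\pi\le-\mathrm{Im}\,G^\nu/2\pi$. This is locally bounded, and it settles the case $A(\omega)=0$.

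If $\omega\in\Omega$ and $A(\omega)>0$, then $v_0$ has a positive limit. So does every $v_n$, because Eq. (20) gives $v_{n\pm1}\ge W_{n,n\pm1}v_n$. For a real vector $x_n=v_n\xi_n$ of finite support, Eq. (20) also gives

$$x^T(1-W)x=\tfrac12\sum_{n,m}W_{nm}v_nv_m(\xi_n-\xi_m)^2+\eta\sum_n\ell_n\xi_n^2, \tag{26}$$

where $\ell_n=(1+|\kappa_n|^2)\lambda_n^2y_n\to\pi A(\omega+nE)$. This is the power dissipated in a resistor network with weak leaks to ground.

Set $\xi_0=1$, and keep only the sites $|n|\le L$ and the links between neighbors. These links have conductances bounded below. If the power is $O(\eta)$, then $\xi_n=1+O(\sqrt\eta)$ on these sites. The minimum power is therefore at least $\eta[1-o(1)]\sum_{|n|\le L}\ell_n$. Using $[1-W]^{-1}_{00}=\sup_xx_0^2/x^T(1-W)x$ and letting $L\to\infty$, we find

$$\limsup_{\eta\to0}\,\eta\,[1-W(\zeta)]^{-1}_{00}\le\frac{v_0^2}{\pi\bar A}.$$

At $\eta=0$, Eq. (17) gives $A_\nu=y_0/(2\pi u^2|1-\nu\kappa|^2)$. Substituting into Eq. (22) proves Eq. (25).

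For a continuous $\varphi\ge0$ with compact support, the kernel

$$\frac\eta\pi\int\frac{\varphi(\omega)\,d\omega}{(\zeta-\epsilon)(\bar\zeta-\epsilon')}$$

is bounded by $\max\varphi$. It tends to $\varphi(\epsilon)$ on the diagonal and to zero elsewhere. Integrating Eq. (25) against $\varphi$, with the help of the local bound, shows that the total diagonal weight of $m_\nu$ is at most $\int A_\nu^2/\bar A\,d\omega$.

*7. The long-time limit.* Consider the Hilbert space of layer matrices with inner product $\mathrm{Tr}B^\dagger B'$. Left and right multiplication by $H$ commute, and $m_\nu$ is their joint spectral measure in the vector $\Pi_\nu$. Functions of $H$ lie in the diagonal spectral subspace.

Since $\mathrm{Tr}\,\varphi(H)=\int\varphi\bar A\,d\omega$ and $\mathrm{Tr}\,\Pi_\nu\varphi(H)=\int\varphi A_\nu\,d\omega$, the projection of $\Pi_\nu$ onto functions of $H$ is $(A_\nu/\bar A)(H)$. Its squared norm is $\int A_\nu^2/\bar A\,d\omega$, so by step 6 it is the entire diagonal component. By step 5, the remainder has an absolutely continuous measure. The Riemann-Lebesgue lemma gives

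$$\mathrm{Tr}[e^{iHt}\Pi_\nu e^{-iHt}B]\to\mathrm{Tr}[(A_\nu/\bar A)(H)\,B] \tag{27}$$

for every $B$ in this Hilbert space.

This extends to every bounded $B$. The projection onto $|H|\le L$ has finite trace, so multiplying $B$ by it puts $B$ in the Hilbert space. The error is at most $\|B\|(\int_{|\omega|>L}A_\nu\,d\omega)^{1/2}$, uniformly in time.

Because $0\le\rho\le1$, we can write $\mathrm{Tr}[P(d\omega)\rho]=f_\infty\bar A\,d\omega$ with $0\le f_\infty\le1$. Invariance of $\rho$ under a shift of layers makes $f_\infty$ periodic. Now

$$G^<(t+s,t)=i\,\mathrm{Tr}[e^{iHt}\Pi e^{-iHt}\,e^{-iHs}\rho],$$

so Eq. (27) gives Eq. (8). The choice $B=\rho$ gives the limit of the potential energy. Setting $s=kt_B$ in Eq. (8) and using Eq. (5) shows that $(f_\infty-\frac12)\bar A$ has Fourier coefficients $-iq_k$ for $k\geq1$. It is real and has zero mean, which gives Eq. (9).

The second derivative of $G^<(t+s,t)$ with respect to $s$ is bounded uniformly in $t$, so the first derivative converges as well. At $s=0$ this derivative is $e(t)$. Finally, $\ddot e$ is bounded, so the convergence of $e$ implies $j=\dot e/E\to0$. This completes the proof of Theorem 2.

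**References**

[1] H. Fotso, K. Mikelsons and J. K. Freericks, Sci. Rep. **4**, 4699 (2014); arXiv:1310.8354.

[2] H. F. Fotso and J. K. Freericks, Characterizing the nonequilibrium dynamics of field-driven correlated quantum systems, arXiv:2005.11276.

[3] H. F. Fotso, E. Dohner, A. Kemper and J. K. Freericks, Bridging the gap between the transient and the steady state of a nonequilibrium quantum system, arXiv:2101.00795.

[4] M. Eckstein and M. Kollar, Phys. Rev. Lett. **100**, 120404 (2008).

[5] A. Lazarides, A. Das and R. Moessner, Phys. Rev. Lett. **112**, 150401 (2014).

[6] M. Weber and J. K. Freericks, Electronic mechanism that quenches field-driven heating as illustrated with the static Holstein model, arXiv:2107.04096.

[7] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[8] W. De Roeck, A. Hannani, A. Lerose and N. Vandenbosch, Stark localization of interacting particles, arXiv:2602.23352.

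[9] J. K. Freericks, V. M. Turkowski and V. Zlatić, Phys. Rev. Lett. **97**, 266408 (2006).

[10] R. Vlaming and D. Vollhardt, Phys. Rev. B **45**, 4637 (1992).

[11] P. Neu and R. Speicher, J. Stat. Phys. **80**, 1279 (1995).

[12] B. Velický, Phys. Rev. **184**, 614 (1969).

[13] O. Ajanki, L. Erdős and T. Krüger, *Quadratic Vector Equations on Complex Upper Half-Plane*, Mem. Amer. Math. Soc. **261** (2019).

[14] S. T. Belinschi, The Lebesgue decomposition of the free additive convolution of two probability distributions, arXiv:math/0603104.

[15] N. Tsuji, T. Oka and H. Aoki, Phys. Rev. B **78**, 235124 (2008).

[16] J. B. Garnett, *Bounded Analytic Functions* (Springer, 2007), Chapters I–III.

[17] W. Rudin, *Real and Complex Analysis*, 3rd ed. (McGraw-Hill, 1987), Theorem 7.15.
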